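\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,times}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{thmabc}{Theorem}
\renewcommand{\thethmabc}{\Alph{thmabc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Voronoi means and power sums of complex numbers outside the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that there is an absolute constant $c>0$ such that
$\max_{2\le k\le n+1}|z_1^k+\cdots+z_n^k|\ge c$ whenever all $|z_j|\ge1$.
This is best possible apart from the value of $c$, and it determines the order
of magnitude in a problem posed by Erd\H{o}s in 1965. The proof uses a Tauberian
estimate for Voronoi means to locate zeros of sections of a perturbed exponential series.
\end{abstract}

\noindent\emph{Key words}: power sums, Tur\'an's method, Tauberian theorems,
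Voronoi summability, sections of power series, zeros of polynomials.

\section{Introduction}

\subsection{A Tauberian estimate for Voronoi means}

By Tauber's theorem \cite{tauber}, an Abel summable series $\sum u_\nu$ converges if
$\sum_{\nu\le n}\nu u_\nu=o(n)$. Zacharovas \cite{zach} proved a quantitative
form of this theorem for a class of Voronoi means
\[
\frac1{p_n}\sum_{\nu=0}^n u_\nu p_{n-\nu}.
\]
He applied it to series whose generating function is an exponential. For such
a series Tauber's sum can be expressed through the earlier means, so that the
estimate can be fed back into itself. This yields an asymptotic formula with a
\emph{relative} error term \cite[Proposition 3]{zach}, and in particular shows that the means do
not vanish. We will use this idea to solve an extremal problem for power sums
(Theorem~\ref{main} below).

Let $\eta_1,\eta_2,\ldots$ be complex numbers with $|\eta_k|\le\eps\le1/2$, and put
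\begin{equation}\label{defE}
E(z)=\sum_{k=1}^\infty\frac{\eta_k}{k}z^k,\qquad
e^{E(z)}=\sum_{\nu=0}^\infty u_\nu z^\nu\qquad(|z|<1).
\end{equation}
Denote the partial sums of $\sum u_\nu$ and their Ces\`aro means by
\[
A_\nu=u_0+\cdots+u_\nu,\qquad C_l=\frac{A_0+\cdots+A_l}{l+1},
\]
and let
\[
\tau(\nu,l)=\max\left\{\frac{\nu+1}{l+1},\frac{l+1}{\nu+1}\right\}.
\]
Throughout the paper the constants in $O(\cdot)$ and $\ll$ are absolute, unless a subscript
indicates otherwise. We need Poisson weights, which lie outside the class treated in
\cite{zach}, and so we use the following version of the estimate.

\begin{thm}\label{voronoi}
For every integer $l\ge0$ we have $|C_l|\gg(l+1)^{-3/4}$. Moreover, for any complex numbers
$p_0,\ldots,p_n$, with $p_{-1}=0$,
\[
\left|\sum_{\nu=0}^nu_\nu p_{n-\nu}-C_lp_n\right|\ll
\eps|C_l|\sum_{\nu=0}^n|p_{n-\nu}-p_{n-\nu-1}|\,\tau(\nu,l)^{3/4}.
\]
\end{thm}

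This theorem is a tool, and we claim little novelty for it. We carry out the feedback step by
a geometric induction due to Bir\'o \cite{biro}, which accounts for the constant $1/2$.

\subsection{Application to zeros of sections}

Write $[z^n]F(z)$ for the coefficient of $z^n$ in $F$. For $a>0$ consider
\begin{equation}\label{defQ}
Q(z)=e^{az+E(z)}=\sum_{j=0}^\infty q_jz^j,\qquad P(z)=\sum_{j=0}^nq_jz^j.
\end{equation}
If $E=0$, then $P$ is a section of the exponential series. Szeg\H{o} \cite{szego} showed that
its zeros lie near a curve which passes through the point $n/a$. Thus some of them leave the unit disc
when $a$ is appreciably smaller than $n$. We show that no perturbation of the form
(\ref{defE}) can prevent this.

\begin{thm}\label{sections}
There is an absolute constant $K$ with the following property. If $|\eta_k|\le1/2$ for all $k$ and
\[
n/7\le a\le n-K\sqrt n,
\]
then the polynomial $P$ defined by (\ref{defQ}) has a zero in $|z|>1$.
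\end{thm}

Although $E$ is small, its contribution to $q_n$ can exceed $a^n/n!$ by an
exponentially large factor. Hence $P$ need not resemble a section of $e^{az}$.
Our approach is based on the functions
\begin{equation}\label{defV}
V_z(y)=e^{-y}[\xi^n]\frac{e^{y\xi+E(z\xi)}}{1-\xi}\qquad(|z|\le1,\ y\in\mathbb C),
\end{equation}
which satisfy
\begin{equation}\label{VP}
V_z(az)=e^{-az}P(z).
\end{equation}
Up to normalization, $V_z(y)$ is a Voronoi mean of the series $\sum u_\nu z^\nu$ with Poisson weights of
parameter $y$. The Tauberian argument shows that $V_z(a)$ is not small. It does not apply at
$y=az$ unless $z$ is very close to the positive axis, because complex Poisson weights are large.
Suppose, however, that $P$ has no zeros outside the disc, and let $z_0$ be its zero nearest to $1$.
We will prove that $V_{z_0}$ is then almost constant between $a$ and $az_0$. This contradicts
$V_{z_0}(az_0)=0$.

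\subsection{Exterior power sums}

For complex numbers $z_1,\ldots,z_n$ put
\[
s_k=z_1^k+\cdots+z_n^k.
\]
Tur\'an's method \cite{turan_book} rests on lower bounds for the largest of $n$ consecutive
sums $s_k$. If $z_1=1$, then $\max_{1\le k\le n}|s_k|$ is bounded below by an absolute constant. This was proved by
Atkinson \cite{atkinson}, and Bir\'o \cite{biro} obtained the constant $1/2$.
Shifting the range of $k$ by one changes the situation. Erd\H{o}s found systems with $z_1=1$ and
all $|z_j|\le1$ for which $\max_{2\le k\le n+1}|s_k|$ is exponentially small (see \cite{turan_book}).
In 1965 he asked whether this can also happen when all $|z_j|\ge1$
\cite[p.~213]{erdos}. The question appears as Problem 7.3 in Hayman's collection \cite{hayman}
and as Problem 973 in \cite{bloom}.

Let
\[
\mu_n=\inf_{|z_1|,\ldots,|z_n|\ge1}\ \max_{2\le k\le n+1}|s_k|.
\]
Tur\'an's first main theorem gives an exponentially small lower bound for $\mu_n$.
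Luo, Yang and Zhu recently answered the question of Erd\H{o}s in the negative.

\begin{thmabc}[\cite{lyz}]\label{lyz}
For every fixed $\lambda>0$ and all sufficiently large $n$, any $z_1,\ldots,z_n$ with $|z_j|\ge1$ satisfy
$\max_{2\le k\le n+1}|s_k|>e^{-\lambda n}$.
\end{thmabc}

Tan, Wang, Huang and Chen \cite{twhc} then studied the problem by means of residual bounds for
polynomials with zeros in the unit disc. The true size of $\mu_n$ has remained open. We know of no
earlier lower bound that is as large as a fixed negative power of $n$.
Our main result is that $\mu_n$ does not tend to zero at all.

\begin{thm}\label{main}
There is an absolute constant $c>0$ such that
\[
c\le\mu_n\le2\qquad\hbox{for all }n\ge1.
\]
The same bounds hold if the infimum is restricted to systems with $z_1=1$.
\end{thm}

We deduce it from a more precise statement.

\begin{thm}\label{rigid}
There are absolute constants $c_0>0$ and $K_1$ such that the following holds whenever $|z_j|\ge1$ for
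$1\le j\le n$.
\begin{enumerate}
\item If $|s_k|\le1/2$ for $2\le k\le n$, then $|s_1|\ge n-K_1\sqrt n$.
\item If $|s_k|\le c_0$ for $2\le k\le n$, then $|s_{n+1}|\ge e^{n-K_1\sqrt n}$.
\end{enumerate}
\end{thm}

The main terms here are sharp. Take for $z_j$ the reciprocals of the zeros of
$\sum_{j\le n}(nz)^j/j!$. Then $|z_j|\ge1$ by the Enestr\"om--Kakeya theorem, and
\[
|s_1|=n,\qquad s_2=\cdots=s_n=0,\qquad |s_{n+1}|=\frac{n^{n+1}}{n!}=e^{n+O(\log 2n)}.
\]
The constant $1/2$ cannot be replaced by $1$, as one sees by taking all but one of the $(n+1)$-th roots of unity.

The comparison of $\prod(1-z_jz)$ with an exponential and the use of normal families outside
the disc already occur in \cite{lyz}. Lemma~\ref{scale} below is a local form of that argument, at the scale of
the nearest zero. Because it uses compactness, we do not obtain a numerical value of $c$.

\section{Proofs}

\subsection{Voronoi means}

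\begin{lem}\label{feedback}
For each $\nu\ge1$ there is a number $\vartheta_\nu$ with $|\vartheta_\nu|\le\sqrt2\,\eps$ such that
\[
A_\nu=(1+\vartheta_\nu)C_{\nu-1},\qquad
C_\nu=\Bigl(1+\frac{\vartheta_\nu}{\nu+1}\Bigr)C_{\nu-1}.
\]
\end{lem}

\begin{proof}
Put $T_\nu=A_0+\cdots+A_\nu$ and $U_\nu=|A_0|+\cdots+|A_\nu|$. Logarithmic differentiation of
$\sum A_\nu z^\nu=e^{E(z)}/(1-z)$ gives
\begin{equation}\label{taubersum}
\nu A_\nu-T_{\nu-1}=\sum_{k=1}^\nu\eta_kA_{\nu-k}.
\end{equation}
The left side is Tauber's sum $\sum_{k\le\nu}ku_k$.

We show by induction that $U_\nu\le\sqrt2\,|T_\nu|$. This is clear for $\nu=0$, since $A_0=1$.
If it holds for $\nu-1$, then (\ref{taubersum}) gives $A_\nu=(1+\vartheta_\nu)T_{\nu-1}/\nu$ with
$|\vartheta_\nu|\le\sqrt2\,\eps\le2^{-1/2}$. Thus the angle between $A_\nu$ and $T_{\nu-1}$ is at most $\pi/4$, and
\[
|T_\nu|\ge|T_{\nu-1}|+2^{-1/2}|A_\nu|\ge2^{-1/2}U_\nu.
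\]
This completes the induction and proves the first formula. The second follows from
$(\nu+1)C_\nu=\nu C_{\nu-1}+A_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{voronoi}]
By Lemma \ref{feedback} we have $A_\nu=C_\nu(1+O(\eps))$ and $C_\nu=C_le^{\lambda}$, where
\[
|\lambda|\le\sqrt2\,\eps\log\tau(\nu,l)+O(\eps).
\]
Note that $\sqrt2\,\eps\le2^{-1/2}<3/4$. Taking $\nu=0$ gives the lower bound for $|C_l|$.
The inequality $|e^\lambda-1|\le|\lambda|e^{|\lambda|}$ gives
\begin{equation}\label{AC}
|A_\nu-C_l|\ll\eps\,\tau(\nu,l)^{3/4}|C_l|.
\end{equation}
It remains to insert (\ref{AC}) into the identity
\[
\sum_{\nu=0}^nu_\nu p_{n-\nu}-C_lp_n=\sum_{\nu=0}^n(A_\nu-C_l)(p_{n-\nu}-p_{n-\nu-1}).\qedhere
\]
\end{proof}

The next two lemmas give lower bounds for the particular means that we need.

\begin{lem}\label{poisson}
There is an absolute constant $K_0$ with the following property. If $|z|\le1$, $n\ge1$,
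\[
\ell:=n-|y|\ge K_0\sqrt n\quad\hbox{and}\quad |y|-\Re y\le1/10,
\]
then $|V_z(y)|\gg|\exp E(ze^{-1/\ell})|$. In particular, $V_z(y)\ne0$.
\end{lem}

\begin{proof}
Replacing $\eta_k$ by $\eta_kz^k$, we may assume that $z=1$. Put $x=|y|$, $l=\lfloor\ell\rfloor$ and
$\pi_j(y)=e^{-y}y^j/j!$. Then
\[
V_1(y)=\sum_{j=0}^nA_{n-j}\pi_j(y),\qquad\sum_{j=0}^\infty\pi_j(y)=1,\qquad
|\pi_j(y)|\le e^{1/10}\pi_j(x).
\]
Consequently
\begin{equation}\label{Dsum}
\left|\frac{V_1(y)}{C_l}-1\right|\le e^{1/10}\sum_{j=0}^\infty D_j\pi_j(x),
\end{equation}
where $D_j=|A_{n-j}/C_l-1|$ for $j\le n$ and $D_j=1$ for $j>n$. We use the relations
\[
n-j=\ell-(j-x),\qquad\sum_{j=0}^\infty(j-x)^2\pi_j(x)=x\le n.
\]
Fix $0<\gamma<1/4$ and split the sum in (\ref{Dsum}) into three parts.

If $|j-x|\le\gamma\ell$, then Lemma \ref{feedback} gives $D_j\le2^{-1/2}+O(\gamma+1/\ell)$.

Suppose that $|j-x|>\gamma\ell$, and that either $j\le x+\ell/2$ or $j>n$. By (\ref{AC}),
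\[
D_j\ll1+\frac{|j-x|}\ell\ll\frac{(j-x)^2}{(\gamma\ell)^2}.
\]
These terms contribute $O(n/(\gamma\ell)^2)$.

Finally, let $x+\ell/2<j\le n$. The numbers $\pi_k(x)$ are non-increasing for $k\ge x$, so
\[
\pi_j(x)\le\frac4\ell\sum_{k\ge x+\ell/4}\pi_k(x)\ll\frac n{\ell^3}.
\]
By (\ref{AC}), these terms contribute
\[
\ll\frac n{\ell^3}\sum_{0\le\nu<\ell/2}\Bigl(\frac\ell{\nu+1}\Bigr)^{3/4}\ll\frac n{\ell^2}.
\]

Choosing first $\gamma$ small and then $K_0$ large, we make the sum in (\ref{Dsum}) at most $4/5$.
As $\frac45e^{1/10}<\frac9{10}$, we obtain $|V_1(y)|\ge|C_l|/10$. On the other hand, (\ref{AC}) gives
\[
|\exp E(e^{-1/\ell})|=(1-e^{-1/\ell})\Bigl|\sum_{\nu=0}^\infty A_\nu e^{-\nu/\ell}\Bigr|
\ll\frac{|C_l|}\ell\sum_{\nu=0}^\infty e^{-\nu/\ell}\tau(\nu,l)^{3/4}\ll|C_l|.\qedhere
\]
\end{proof}

\begin{lem}\label{coefficient}
For every $K>0$ there is $\eps(K)\in(0,1/2]$ with the following property. If $|\eta_k|\le\eps(K)$ for all $k$,
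$n\ge1$ and $a\ge\max\{n/7,\,n-K\sqrt n\}$, then
\[
|q_{n+1}|\gg\frac1n\cdot\frac{a^{n+1}}{(n+1)!}.
\]
\end{lem}

\begin{proof}
Put $N=n+1$ and $p_j=a^j/j!$, so that $q_N=\sum_{\nu\le N}u_\nu p_{N-\nu}$. Let
\[
D=\sqrt a+\max\{a-N,0\},\qquad\ell=a/D,\qquad l=\lfloor\ell\rfloor.
\]
Since $a\ge1/7$, we have $1/4\le\ell\le\sqrt a$. Considering the cases $a\le2N$ and $a>2N$ separately,
we also get $\ell\le2n$. By hypothesis, $\max\{N-a,0\}\ll_K\sqrt a$.

For $0\le\nu\le N$ the inequality $x\le e^{x-1}$ gives
\[
\frac{p_{N-\nu}}{p_N}=\prod_{j=0}^{\nu-1}\frac{N-j}a
\le\exp\Bigl\{\frac{\nu(N-a)}a-\frac{\nu(\nu-1)}{2a}\Bigr\}.
\]
The last exponent is at most
\[
-\frac\nu\ell+O_K\Bigl(\frac\nu{\sqrt a}\Bigr)-\frac{\nu^2}{2a}\le-\frac\nu\ell+O_K(1).
\]
Therefore
\[
\frac{|p_{N-\nu}-p_{N-\nu-1}|}{p_N}=\frac{p_{N-\nu}}{p_N}\cdot\frac{|a-N+\nu|}a
\ll_Ke^{-\nu/\ell}\,\frac{D+\nu}a\le\frac1\ell\Bigl(1+\frac\nu\ell\Bigr)e^{-\nu/\ell}.
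\]
Multiplied by $\tau(\nu,l)^{3/4}$ and summed over $\nu$, this is $O_K(1)$. Theorem \ref{voronoi} now yields
$q_N=C_lp_N(1+O_K(\eps))$ and $|C_l|\gg1/n$. It suffices to choose $\eps(K)$ so that the error term is at most $1/2$.
\end{proof}

\subsection{Zeros of sections}

Throughout this subsection we assume that Theorem \ref{sections} is false. Then there is a sequence of triples
$(n,a,E)$ with
\[
|\eta_k|\le1/2,\qquad a\ge n/7,\qquad(n-a)/\sqrt n\to\infty,
\]
for which $P$ has no zeros in $|z|>1$. We suppress the index of the sequence. All limits refer to this sequence,
and we discard finitely many of its terms whenever necessary. Put
\[
m=n-a,\qquad X=m/\sqrt a,\qquad r=e^{-1/m},\qquad Z=e^{a+E(r)}.
\]
Thus $m\le6a$, $m\to\infty$ and $X\to\infty$.

We substitute $z=e^w$ and define
\[
\phi(w)=a(e^w-1-w)-mw,\qquad f(w)=Z^{-1}e^{-nw}P(e^w),
\]
and, for $\Re w<0$,
\[
g(w)=Z^{-1}e^{-nw}Q(e^w)=\exp\{\phi(w)+E(e^w)-E(r)\}.
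\]
The function $f$ is entire and has no zeros in $\Re w>0$.

Let $\sigma<0$. Express each $q_j$ by Cauchy's formula on the circle $|z|=e^\sigma$ and sum a geometric series,
over $j\le n$ if $\Re w>\sigma$ and over $j>n$ if $\Re w<\sigma$. Writing $t=\sigma+i\theta$, we get
\begin{equation}\label{cauchy}
\frac1{2\pi}\int_{-\pi}^\pi\frac{g(t)\,d\theta}{1-e^{t-w}}=
\begin{cases}
f(w),&\hbox{if }\Re w>\sigma,\\
f(w)-g(w),&\hbox{if }\Re w<\sigma.
\end{cases}
\end{equation}

\begin{lem}\label{bounds}
For $\Re w\le-1/m$ we have
\begin{equation}\label{Evar}
|E(e^w)-E(r)|\le\log(3+m|w|)+O(1).
\end{equation}
For $\sigma\in\{-1/m,-3/m\}$ and $|\theta|\le\pi$ we have
\begin{equation}\label{gauss}
|g(\sigma+i\theta)|\ll Xe^{-a\theta^2/8}.
\end{equation}
Furthermore,
\begin{equation}\label{fbound}
|f(w)|\ll X^2\quad\hbox{if }\Re w\ge-\frac2m,\qquad
|f(w)-g(w)|\ll X^2\quad\hbox{if }\Re w\le-\frac2m.
\end{equation}
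\end{lem}

\begin{proof}
Let $d=|e^w-r|$, so that $d\le|w|+1/m$. Since $|e^{kw}-r^k|\le r^{k-1}\min\{kd,2\}$, we have
\[
|E(e^w)-E(r)|\le\frac12\sum_{k\le1/d}d+\sum_{1/d<k\le m}\frac1k+\frac1m\sum_{k>m}r^{k-1}
\le\log(2+md)+O(1),
\]
which proves (\ref{Evar}). Next,
\[
\Re\phi(\sigma+i\theta)=a(e^\sigma-1-\sigma)-m\sigma-ae^\sigma(1-\cos\theta)\le4-\frac{a\theta^2}6,
\]
because $a\sigma^2\le9/X^2$, $e^\sigma\to1$ and $1-\cos\theta\ge2\theta^2/\pi^2$. By (\ref{Evar}), the other
factor of $g$ is $\ll1+m|\theta|=1+X\sqrt a\,|\theta|$. This gives (\ref{gauss}).

To obtain (\ref{fbound}), apply (\ref{cauchy}) with $\sigma=-3/m$ in the first case and with $\sigma=-1/m$ in the second.
In both cases $|\Re w-\sigma|\ge1/m$, so $|1-e^{t-w}|\gg1/m$. Hence the integral is $\ll mX/\sqrt a=X^2$.
\end{proof}

Let $\delta$ be the largest number in $[0,1]$ such that $f$ has no zeros in $|w|<\delta$, and put
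\[
\Omega=\delta\sqrt a.
\]
If $\delta<1$, then there is a point $w_0$ with
\begin{equation}\label{w0}
f(w_0)=0,\qquad|w_0|=\delta,\qquad\Re w_0\le0,
\end{equation}
and we write $z_0=e^{w_0}$. By (\ref{VP}) we have $V_{z_0}(az_0)=0$.

\begin{lem}\label{scale}
We have $\Omega\ge1/3$. Moreover, along a subsequence,
\[
\Omega=o(X),\qquad\delta\to0,\qquad\log|f(\delta)|=-(1+o(1))m\delta.
\]
\end{lem}

\begin{proof}
Suppose that $\Omega<1/3$. Then $\delta<1$, and $y=az_0$ satisfies
\[
n-|y|\ge m\ge K_0\sqrt n,\qquad|y|-\Re y\le a\delta^2/2<1/10.
\]
Lemma \ref{poisson} gives $V_{z_0}(az_0)\ne0$, a contradiction. Thus $\Omega\ge1/3$.

Put
\[
L=m\delta+a\delta^2=X\Omega+\Omega^2.
\]
Since $L\ge m\delta\ge X/3$, both $\log X$ and $\log(3+m\delta)$ are $o(L)$.
The function $f(\delta\zeta)$ has no zeros in the simply connected domain
\[
\mathcal D=\{|\zeta|<1\}\cup\{\Re\zeta>0\}.
\]
Hence there is a holomorphic branch $h(\zeta)=L^{-1}\log f(\delta\zeta)$ in $\mathcal D$.
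For $|\zeta|\le1$ we have $|\phi(\delta\zeta)|\le L$. Therefore (\ref{Evar}) and (\ref{fbound}) give
\begin{equation}\label{hupper}
\Re h\le2\quad\hbox{in }\mathcal D,\qquad\Re h\le o(1)\quad\hbox{in }\Re\zeta>0.
\end{equation}

On the segment $-1/2\le\zeta\le-1/4$ we have $\delta\zeta\le-2/m$ and
\[
\phi(\delta\zeta)\ge\frac{a\delta^2\zeta^2}3+m\delta|\zeta|\ge\frac L{48}.
\]
By (\ref{Evar}) and (\ref{fbound}) it follows that $f(\delta\zeta)=g(\delta\zeta)(1+o(1))$ uniformly on the segment.
So the branch can be chosen in such a way that
\begin{equation}\label{segment}
h(\zeta)=\frac{\phi(\delta\zeta)}L+o(1)\qquad(-1/2\le\zeta\le-1/4).
\end{equation}

Pass to a subsequence on which $\delta\to\delta_0$ and $a\delta^2/L\to\lambda$, where $\delta_0,\lambda\in[0,1]$.
Then the right side of (\ref{segment}) tends to the entire function
\[
h_0(\zeta)=\lambda\,\frac{e^{\delta_0\zeta}-1-\delta_0\zeta}{\delta_0^2}-(1-\lambda)\zeta,
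\]
where the fraction means $\zeta^2/2$ if $\delta_0=0$. The functions $h$ take values in a fixed half-plane and are
bounded at $\zeta=-1/4$, so they are locally uniformly bounded in $\mathcal D$. By Vitali's theorem, $h\to h_0$
throughout $\mathcal D$.

For real $\zeta>0$ we now have $h_0(\zeta)\le0$ by (\ref{hupper}), while $h_0(\zeta)\ge\lambda\zeta^2/2-\zeta$.
This forces $\lambda=0$. Consequently $\Omega=o(X)$, $L\sim m\delta$ and $h(1)\to-1$. Finally,
$\delta=(\Omega/X)(m/a)\to0$.
\end{proof}

From now on we keep to this subsequence. Define a second scale $\Delta$ and a number $M$ by
\[
\Delta=\delta\Bigl(\frac X\Omega\Bigr)^{1/3},\qquad
M=a\Delta^2=\frac{m\delta^2}\Delta=X^{2/3}\Omega^{4/3}.
\]
Since $\Delta^3=m\delta^2/a\le6\delta^2$, Lemma \ref{scale} shows that
\begin{equation}\label{relations}
\Delta\to0,\quad\delta=o(\Delta),\quad m\Delta\to\infty,\quad\Omega^2=o(M),\quad\log X=o(M).
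\end{equation}
The variation of $V_z(y)$ in $y$ is governed by the polynomial
\[
\beta(v)=Z^{-1}[\xi^n]\,e^{v(\xi-1)}Q(\xi).
\]
The next lemma converts the smallness of $f(\delta)$ into smallness of $\beta$ on a disc.

\begin{lem}\label{small}
There is an absolute constant $c_1>0$ such that
\[
|\beta(v)|\le a^{-1/2}e^{-c_1M}\qquad\hbox{for }|v|\le2a\delta.
\]
\end{lem}

\begin{proof}
By (\ref{fbound}), if $C$ is a large absolute constant, then
\[
H(w)=\log(CX^2)-\log|f(w)|
\]
is positive in $\Re w>0$. It is harmonic there, because $f$ has no zeros.
Harnack's inequality for the half-plane gives $H(x)\ge(\delta/x)H(\delta)$ for real $x\ge\delta$.
Since $H(\delta)\ge(1+o(1))m\delta$ by Lemma \ref{scale}, we obtain
\begin{equation}\label{slit}
|f(x)|\le e^{-M/5}\qquad(2\Delta\le x\le4\Delta).
\end{equation}

For the rest of the proof let $t=-1/m+i\theta$. Consider the central part of the integral (\ref{cauchy}),
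\[
f_1(w)=\frac1{2\pi}\int_{-\Delta}^\Delta\frac{g(t)\,d\theta}{1-e^{t-w}}.
\]
Here $|t|\le3\Delta/2$ and $\Delta\to0$. Thus $f_1$ is holomorphic in a neighbourhood of the annulus
$2\Delta\le|w|\le4\Delta$, and on this annulus $|1-e^{t-w}|\gg\Delta$. By (\ref{gauss}),
\begin{equation}\label{annulus}
|f_1(w)|\ll\frac X{\Delta\sqrt a}\le X\qquad(2\Delta\le|w|\le4\Delta).
\end{equation}
On the segment $2\Delta\le x\le4\Delta$ we have, by (\ref{cauchy}) and (\ref{gauss}),
\[
|f(x)-f_1(x)|\ll mX\int_\Delta^\infty e^{-a\theta^2/8}\,d\theta\ll X^2e^{-M/16}.
\]
Together with (\ref{slit}) and (\ref{relations}) this gives $|f_1(x)|\le e^{-M/20}$ on the segment.

Slit the annulus along this segment. At the points of the circle $|w|=3\Delta$, the harmonic measure of the slit is
at least an absolute constant $\kappa>0$, because the configuration does not depend on $\Delta$ after rescaling.
The two-constants theorem (see \cite[Section 4.3]{ransford}) and (\ref{annulus}) yield
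\begin{equation}\label{circle}
|f_1(w)|\ll Xe^{-\kappa M/20}\qquad(|w|=3\Delta).
\end{equation}

Now let $|v|\le2a\delta$. By Cauchy's formula,
\[
\beta(v)=\frac1{2\pi}\int_{-\pi}^\pi g(t)e^{v(e^t-1)}\,d\theta.
\]
If $|\theta|\ge\Delta$, then $|e^t-1|\le|t|\le2|\theta|$, and so
$|v(e^t-1)|\le4a\delta|\theta|\le a\theta^2/16$. By (\ref{gauss}), this range contributes
\[
\ll X\int_\Delta^\infty e^{-a\theta^2/16}\,d\theta\ll Xa^{-1/2}e^{-M/32}.
\]
If $|\theta|\le\Delta$, then the only pole of $1/(1-e^{t-w})$ in $|w|\le3\Delta$ is $w=t$, and its residue is $1$.
Hence
\[
\frac1{2\pi}\int_{-\Delta}^\Delta g(t)e^{v(e^t-1)}\,d\theta
=\frac1{2\pi i}\int_{|w|=3\Delta}f_1(w)e^{v(e^w-1)}\,dw.
\]
On this circle $|v(e^w-1)|\le12a\delta\Delta=o(M)$, and the length of the circle is $6\pi\sqrt{M/a}$.
By (\ref{circle}), the last integral is
\[
\ll X\sqrt{M/a}\;e^{-\kappa M/20+o(M)}.
\]
Since $\log X=o(M)$, the assertion follows with $c_1=\kappa/40$.
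\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Since $\delta\to0$, a zero $w_0$ as in (\ref{w0}) exists. Apply Lemma \ref{poisson} with $z=z_0$ and $y=a$,
so that $\ell=m$. Using (\ref{Evar}) with $w=w_0-1/m$, we get
\begin{equation}\label{lower}
|V_{z_0}(a)|\gg|e^{E(z_0r)}|\gg\frac{|e^{E(r)}|}{4+X\Omega}.
\end{equation}

On the other hand, differentiating (\ref{defV}) gives
\[
V_z'(y)=-e^{-y}[\xi^n]e^{y\xi+E(z\xi)}.
\]
For $y=z_0(a+v)$ the coefficient on the right, with $z=z_0$, equals $z_0^ne^vZ\beta(v)$. Since
$Zz_0^ne^{-az_0}=e^{E(r)-\phi(w_0)}$, we obtain
\[
\frac d{dv}V_{z_0}\bigl(z_0(a+v)\bigr)=-z_0\,e^{E(r)-\phi(w_0)}\,e^{v(1-z_0)}\beta(v).
\]
Integrate this along the segment from $v=0$ to $v=a(1/z_0-1)$. The corresponding values of $y$ are $az_0$ and $a$,
and $V_{z_0}(az_0)=0$. On the segment,
\[
|v|\le2a\delta=2\Omega\sqrt a,\qquad|v(1-z_0)|\le2\Omega^2.
\]
Also $-\Re\phi(w_0)\le a\delta^2+m\Re w_0\le\Omega^2$. Therefore Lemma \ref{small} gives
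\begin{equation}\label{upper}
|V_{z_0}(a)|\le2\Omega\,e^{3\Omega^2-c_1M}\,|e^{E(r)}|.
\end{equation}
Comparing (\ref{lower}) with (\ref{upper}), we find that
\[
c_1M\le3\Omega^2+O(\log X).
\]
This contradicts (\ref{relations}), and so Theorem \ref{sections} holds.
\end{proof}

\subsection{Power sums}

Let $|z_j|\ge1$ for $1\le j\le n$, and put
\[
P(z)=\prod_{j=1}^n(1-z_jz)=\sum_{j=0}^nb_jz^j.
\]
This polynomial has degree $n$, and all its zeros lie in $|z|\le1$. Near the origin,
\begin{equation}\label{newton}
P(z)=\exp\Bigl\{-\sum_{k=1}^\infty\frac{s_k}kz^k\Bigr\}.
\end{equation}
To reach the range of Theorem \ref{sections} we need a crude lower bound for $|s_1|$. We get it by comparing
$P'$ with $P$ in mean square, in the spirit of \cite{twhc}.

\begin{lem}\label{crude}
If $|s_k|\le1/2$ for $2\le k\le n$, then $|s_1|\ge n/7$.
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the $\ell^2$ norm of the sequence of coefficients. If $|z|=1$, $|\xi|\le1$ and $z\ne\xi$, then
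$\Re\frac z{z-\xi}\ge\frac12$. Summing over the zeros $\xi$ of $P$ gives Tur\'an's inequality \cite{turan39},
$|P'(z)|\ge\frac n2|P(z)|$ for $|z|=1$. Hence $\|P'\|\ge\frac n2\|P\|$.

By (\ref{newton}), for $0\le j\le n-1$ we have
\[
(j+1)b_{j+1}=-s_1b_j-\sum_{k=2}^{j+1}s_kb_{j+1-k}.
\]
By the Cauchy--Schwarz inequality, the last sum has modulus at most $\frac12\sqrt j\,\|P\|$. Thus
\[
\|P'\|\le|s_1|\,\|P\|+\frac12\Bigl(\sum_{j=0}^{n-1}j\Bigr)^{1/2}\|P\|
\le\Bigl(|s_1|+\frac n{\sqrt8}\Bigr)\|P\|.
\]
It remains to note that $1/2-1/\sqrt8>1/7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $|s_k|\le1/2$ for $2\le k\le n$. Multiplying all $z_j$ by one number of modulus one does not change any
$|s_k|$, so we may assume that $s_1=-a$ with $a\ge0$. By Lemma \ref{crude}, $a\ge n/7$.

Put $\eta_k=-s_k$ for $2\le k\le n$ and $\eta_k=0$ otherwise, and define $Q$ by (\ref{defQ}). Then (\ref{newton}) gives
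\[
P(z)=Q(z)\Bigl(1-\frac{s_{n+1}}{n+1}z^{n+1}+O(z^{n+2})\Bigr)\qquad(z\to0),
\]
where the implied constant may depend on the $z_j$. Hence $P$ is the section of $Q$ defined in (\ref{defQ}).
Comparing the coefficients of $z^{n+1}$, we also get
\begin{equation}\label{last}
s_{n+1}=(n+1)q_{n+1}.
\end{equation}
Since $P$ has no zeros in $|z|>1$, Theorem \ref{sections} shows that $a>n-K\sqrt n$. This is the first assertion.

For the second, let $c_0=\eps(K)$ be given by Lemma \ref{coefficient}, and suppose that $|s_k|\le c_0$ for $2\le k\le n$.
By that lemma and (\ref{last}),
\[
|s_{n+1}|\gg\frac{a^{n+1}}{n\cdot n!}\gg\frac{a^n}{n!}\gg\frac{e^n}{\sqrt n}\Bigl(\frac an\Bigr)^n.
\]
Since $\log x\ge-7(1-x)$ for $1/7\le x\le1$, we have $(a/n)^n\ge e^{-7K\sqrt n}$. Thus
$|s_{n+1}|\ge e^{n-K_1\sqrt n}$ with a suitable absolute constant $K_1\ge K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
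Let $|z_j|\ge1$ for all $j$. By Theorem \ref{rigid}, either $|s_k|>c_0$ for some $2\le k\le n$, or
\[
|s_{n+1}|\ge e^{n-K_1\sqrt n}\ge e^{-K_1^2/4}.
\]
So the lower bound holds with $c=\min\{c_0,e^{-K_1^2/4}\}$.

For the upper bound, remove from the $(n+2)$-th roots of unity two roots $\omega_1,\omega_2$ different from $1$.
Let $z_1=1,z_2,\ldots,z_n$ be the remaining roots. Then $s_k=-\omega_1^k-\omega_2^k$ for $1\le k\le n+1$, and so $|s_k|\le2$.
\end{proof}

\end{document}
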